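\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\A{\mathbb{A}}
\def\E{\mathbb{E}}\def\PP{\mathbb{P}}\def\uk{\underline{k}}\def\q{\mathfrak{q}}
\def\p{\mathfrak{p}}\def\fd{\mathfrak{d}}\def\fsp{\mathfrak{sp}}\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}\def\ve{\varepsilon}\def\vt{\vartheta}\def\bs{\backslash}
\def\sR{\mathsf{R}}\def\sT{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\cov}{covol}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\diag}{diag}

\title[An equidistribution theorem uniform in the degree]{An equidistribution theorem for holomorphic Siegel modular forms, uniform in the degree, the weight and the level}
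\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Hecke eigenvalues of holomorphic Siegel cusp forms of degree $n$, weight $k_1\ge\dots\ge k_n\ge n+1$ and level $N$ are equidistributed for the Plancherel measure as soon as $n+k_1+N\to\infty$. The error saves a power of $N^nk_1\cdots k_n$, the Hecke operator may grow like a power of this number, and all constants are absolute. The main tools are a truncated matrix coefficient and the geometry of random symplectic lattices. As applications, we show that in large degree the Hecke eigenvalue at a fixed prime is Gaussian, and that the Satake parameters of almost every form at that prime have the pair correlation of the Gaussian unitary ensemble.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The vertical Sato--Tate problem asks how the Hecke eigenvalues at a fixed prime are distributed in a growing family of automorphic forms. For $GL_2$ the answer is the Plancherel measure \cite{Sa,Se,CDF}. Shin \cite{Sh1} and Shin--Templier \cite{ST} extended this to reductive groups, for families containing a whole discrete series $L$-packet at infinity. Kim, Wakatsuki and Yamauchi \cite{KWY1} isolated the holomorphic forms on $GSp_4$, with error terms in the level aspect for fixed weight and in the weight aspect for fixed level. In \cite{KWY2} they treated the level aspect for each fixed degree $n$ and fixed weight with $k_n>n+1$. Dalal \cite{Da} treated the weight aspect for a single discrete series of regular weight on a general group.

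In all these results the group is fixed, and the constants depend on it in an unspecified way. In this paper the degree is a third parameter, which varies freely together with the other two. We begin with the notation.

Let $G=GSp_{2n}$, with center $Z_G$ and similitude $\nu$. Put $K_p=G(\Z_p)$, and let $K(N)\subset G(\widehat\Z)$ be the principal congruence subgroup of level $N\ge1$. Let $\uk=(k_1,\dots,k_n)$ with $k_1\ge\dots\ge k_n\ge n+1$. These are exactly the weights of the holomorphic discrete series. Let $\chi$ be a Dirichlet character modulo $N$ with $\chi(-1)=(-1)^{k_1+\dots+k_n}$, viewed as a character of $Z_G(\A)$. We write $HE=HE_{\uk}(N,\chi)$ for an orthogonal basis of Hecke eigenforms of the space of adelic holomorphic cusp forms of weight $\uk$, level $K(N)$ and central character $\chi$. Put
\[
\q=N^nk_1\cdots k_n,\qquad D=2^{1-n}\,|Sp_{2n}(\Z/N\Z)|\,\dim\xi_{\uk}\,\prod_{i=1}^n|\zeta(1-2i)|,
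\]
where $\xi_{\uk}$ is the irreducible representation of $Sp_{2n}$ of highest weight $(k_i-n-1)_i$. Note that $\q\ge(nN)^n$, and that $\q\to\infty$ exactly when $n+k_1+N\to\infty$.

For a finite set $S$ of primes not dividing $N$, define the counting measure
\[
\widehat\mu=\frac1D\sum_{F\in HE}\delta_{\pi_{F,S}}
\]
on the unitary dual of $G(\Q_S)$. Let $\mathcal H_S$ be the algebra of $\prod_{p\in S}K_p$-bi-invariant functions on $G(\Q_S)$ which transform by $\chi^{-1}$ under the center and have compact support modulo the center. We give the image of $\prod_{p\in S} K_p$ modulo the center volume one, and put $\widehat f(\pi)=\tr\pi(f)$. The Plancherel measure with central character $\chi$ satisfies $\widehat\mu^{\rm pl}(\widehat f)=f(1)$ and $\widehat\mu^{\rm pl}(|\widehat f|^2)=\|f\|_2^2$.

If $g\in G(\Q_p)$ has elementary divisors $p^{b\pm a_1},\dots,p^{b\pm a_n}$ with $a_i\ge0$, put $H_p(g)=p^{a_1+\dots+a_n}$, and let $H_{\rm fin}=\prod_pH_p$. The \emph{height} of $f$ is the maximum of $H_{\rm fin}$ on its support. Our main theorem is the following.

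\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that, for all $n,\uk,N,\chi,S$ as above and all $f\in\mathcal H_S$ of height at most $\q^c$,
\[
\bigl|\widehat\mu(\widehat f)-\widehat\mu^{\rm pl}(\widehat f)\bigr|\le C\,\q^{-c}\,\|f\|_2 .
\]
\end{thm}

Taking for $f$ the unit element shows that $D$ may be replaced by $|HE|$ when $\q$ is large. For $n=2$ we recover the limit formula of \cite[Theorem 1.1]{KWY1}, with the central character fixed, and now with one error term valid when weight and level vary together. In large degree the exponent can be made almost optimal.

\begin{thm}\label{sharp}
For every $\eta>0$ there are $n_\eta,l_\eta,c_\eta>0$ such that, if $n\ge n_\eta$, $k_n\ge n+l_\eta$ and $f\in\mathcal H_S$ has height at most $(nN)^{c_\eta n}$, then
\[
\bigl|\widehat\mu(\widehat f)-\widehat\mu^{\rm pl}(\widehat f)\bigr|\le C\,(nN)^{-(1-\eta)n}\,\|f\|_2 .
\]
\end{thm}

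\begin{remark}\rm
Let $n$ be even, $N\ge3$, and let the weight be a scalar $k>n+1$. The second term of Wakatsuki's dimension formula \cite[Corollary 1.2]{Wk} is the main term times $c_n/(N^n\prod_i(k-i))$, with $c_n\ne0$. So Theorem \ref{main} is optimal apart from the value of $c$, and the exponent $1-\eta$ in Theorem \ref{sharp} cannot be replaced by a number larger than $1$. We do not determine the best $c$. For fixed $n$ our exponents are weaker than those of \cite{KWY1,KWY2}, and we do not isolate second main terms.
\end{remark}

\begin{remark}\label{arthur}\rm
For the boundary weights $k_n=n+1$, and only for these, one step (Proposition \ref{gap}) uses Arthur's transfer from $Sp_{2n}$ to $GL_{2n+1}$ \cite{Ar,Sh2}. In the form we need, that theorem depends on the weighted fundamental lemma \cite{Sh2}, whose remaining cases are the subject of the preprint \cite{HD}.
\end{remark}

We turn to applications. Let $s_{F,p}\in SO_{2n+1}(\C)$ be the Satake parameter of the standard $L$-function of $F$ at $p\nmid N$. For fixed $n$, Theorem \ref{main} and the Stone--Weierstrass theorem give the usual vertical Sato--Tate theorem. When $n\to\infty$ new limit laws appear. In the next two theorems $\uk$, $N$ and $\chi$ may vary arbitrarily with $n$, provided that $N$ is prime to the primes involved.

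\begin{thm}\label{gauss}
Fix $S$ and choose $F\in HE$ uniformly at random. As $n\to\infty$, the real numbers $\tr s_{F,p}$, $p\in S$, converge jointly in distribution to independent Gaussians of mean $0$ and variance $p/(p-1)$.
\end{thm}

Put $M=2n+1$. For a real even function $\phi$ with $\widehat\phi\in C_c^\infty(\R)$, define
\[
\mathcal P_\phi(s)=\frac1{M^2}\sum_{j\in\Z}\widehat\phi\Bigl(\frac jM\Bigr)(\tr s^j)^2 .
\]
If $s$ has eigenvalues $e^{2\pi i\theta_a}$ with $\theta_a$ real, then Poisson summation shows that $\mathcal P_\phi(s)=M^{-1}\sum_{a,b}\sum_{m\in\Z}\phi(M(\theta_a-\theta_b+m))$. This is the pair correlation at the scale of the mean spacing.

\begin{thm}\label{pair}
Fix $p$ and $\phi$, and put $c_\phi=\phi(0)+\int_\R\phi(x)\bigl(1-(\frac{\sin\pi x}{\pi x})^2\bigr)dx$. Then
\[
\lim_{n\to\infty}\frac1{|HE|}\sum_{F\in HE}\bigl|\mathcal P_\phi(s_{F,p})-c_\phi\bigr|^2=0 .
\]
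\end{thm}

There is no restriction on the size of the support of $\widehat\phi$. The reason is that the Hecke operators involved have height $p^{O(n)}$, while Theorem \ref{main} allows height $n^{cn}$.

We do not use the geometric expansion of Arthur's trace formula. We approximate the projection onto holomorphic forms by a truncated matrix coefficient, as DeGeorge and Wallach did \cite{DW}, and control the error by a spectral gap for $\bar\partial$, in the manner of H\"ormander \cite{Ho}. The geometric side then counts rational near-isometries of a random symplectic lattice. We bound it by a mean value inequality in the tradition of Siegel, Weil \cite{We} and Rogers \cite{Ro}; see \cite{BS,KY,Han,HK} for symplectic mean value formulas. The guiding principle, that a typical lattice of large rank has no symmetries, goes back to Bannai's theorem on unimodular lattices \cite{Ba}.

The paper is organized as follows. Section 2 collects local facts, and Section 3 treats the spectral side. Section 4 reduces the theorem to a sum over rational similitudes. Section 5 studies random symplectic lattices, and Section 6 applies this to the geometric side. Theorems \ref{main} and \ref{sharp} are proved in Section 7, and the applications in Section 8.

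\section{Preliminaries for holomorphic Siegel modular forms}
From now on $C$ denotes a positive absolute constant which may change from line to line, and implied constants are absolute unless we say otherwise. We put $d=2n$, $l_i=k_i-i$ and $\bar k=(k_1\cdots k_n)^{1/n}$, so that $\q=(N\bar k)^n$.

Matrices carry the operator norm. A real $d\times d$ matrix is \emph{$(\sigma,m)$-small} if it is the sum of a matrix of norm at most $\sigma$ and one of rank at most $m$. Factor the second matrix through $\R^{\lfloor m\rfloor}$ and cover each factor by a net. This gives, for $\sigma\le 1$:
\begin{equation}\label{net}
\begin{gathered}
\text{the $(\sigma,m)$-small matrices of norm $\le1$ are covered}\\
\text{by $(C/\sigma)^{2dm}$ balls of radius $3\sigma$.}
\end{gathered}
\end{equation}

\subsection{The real group}
Let $G_1=Sp_{2n}(\R)$ act on $\R^d=\C^n$, with symplectic form $\omega$ and complex structure $J$. Write $gu=A(g)u+B(g)\bar u$. The group $K=U(n)$ is defined by $B=0$. Every $g$ lies in some $Ka_tK$, where $A(a_t)=\diag(\cosh t_j)$, $B(a_t)=\diag(\sinh t_j)$ and $t_1\ge\dots\ge t_n\ge0$. Put
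\[
h(g)=|\det A(g)|=\prod_j\cosh t_j,\qquad H_\infty(g)=\|{\textstyle\bigwedge^n}g\|=e^{t_1+\dots+t_n}.
\]
Then $h\le H_\infty\le2^nh$. The map $Z(g)=A(g)^{-1}B(g)$ identifies $K\bs G_1$ with the convex domain $\mathfrak D$ of complex symmetric matrices of norm less than $1$. We have $1-ZZ^*=(A^*A)^{-1}$, and Haar measure is proportional to $h^{2n+2}dZ\,d\kappa$. From $A(y^{-1})=A(y)^*$ and $B(y^{-1})=-B(y)^{\top}$ we obtain
\begin{equation}\label{diff}
Z(y)-Z(y')=A(y)^{-1}B(g)A(y')^{-\top}\qquad(y'=g^{-1}y).
\end{equation}

\begin{lem}\label{cover}
For $Q\ge1$, the set $\{H_\infty\le Q\}$ is a union of $C^{n^2}Q^{2n+2}$ subsets, on each of which $\|g^{-1}g'-1\|\le1/4$.
\end{lem}
\begin{proof}
Let $\mathfrak B=\{\|g-1\|\le1/100\}$. It has volume at least $C^{-n^2}\vol(\mathfrak D)$, because $\mathfrak D$ is convex and $K$ is covered by $C^{n^2}$ balls of any fixed radius. Take a maximal disjoint family of translates $g_i\mathfrak B$ with $H_\infty(g_i)\le Q$. They lie in $\{h\le C^nQ\}$, which has volume at most $(C^nQ)^{2n+2}\vol(\mathfrak D)$. The sets $g_i\mathfrak B\mathfrak B^{-1}$ give the covering.
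\end{proof}

\subsection{Holomorphic discrete series}
Normalize Haar measure by $\vol(Sp_{2n}(\Z)\bs G_1)=1$. Let $\pi_{\uk}$ be the holomorphic discrete series whose lowest $K$-type $(\tau,V)$ has highest weight $\uk$, and let $v\in V$ be a unit highest weight vector. The formal degree of $\pi_{\uk}$ is
\[
d_{\uk}=2^{-n}\dim\xi_{\uk}\prod_i|\zeta(1-2i)|,\qquad\text{so that}\quad D=2|Sp_{2n}(\Z/N\Z)|\,d_{\uk}.
\]
The compression of $\pi_{\uk}(g)$ to $V$ is $\Phi(g)=\tau(A(g)^{*-1})$, with $\tau$ extended to $GL_n(\C)$; see \cite{Go,Wk}. By Schur orthogonality,
\[
\rho(y)=d_{\uk}\|\Phi(y)v\|^2/\dim\tau
\]
is a left $K$-invariant probability density on $G_1$.

\begin{lem}\label{moments}
\begin{enumerate}
\item If $X\ge e^{4n}$, then $\int_{h>X}\rho\le X^{-l_n/2}$.
\item If $\Delta=\diag(\sqrt{k_i-n})$ and $1\le m\le n$, then $\int(1+\|Z\Delta\|)^{2mn}\rho\le(Cn)^{2mn}$.
\end{enumerate}
\end{lem}
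\begin{proof}
(1) Multiplying $\|\Phi v\|^2$ by $h^{2s}$ replaces each $k_i$ by $k_i-s$. On the universal cover of $G_1$, the formal degree is proportional to $\prod_{i<j}(l_i-l_j)\prod_{i\le j}(l_i+l_j)$ whenever $l_n>0$ \cite{HC}. With $s=l_n/2$ we get
\[
\int h^{l_n}\rho=\prod_{i\le j}\frac{l_i+l_j}{l_i+l_j-l_n}\le\exp\Bigl(\sum_{i\le j}\frac{2l_n}{l_i+l_j}\Bigr)\le e^{2nl_n},
\]
because $l_i\ge n+1-i$. Now apply Markov's inequality.

(2) Put $k_i'=k_i-n-1$ and $k'_{n+1}=0$. The law of $Z$ is proportional to $w(Z)dZ$, where $w=\prod_j\det_j(1-ZZ^*)^{k_j'-k_{j+1}'}$ and $\det_j$ is the $j$th leading minor. The function $w$ is log-concave and $w(0)=1$. Hence $w(Z)^{1/2}\le w(Z/2)$, and $\int w^{1/2}\le2^{n(n+1)}\int w$. By Hadamard's inequality,
\[
-\log w\ge\sum_i k_i'|Ze_i|^2\ge\|Z\Delta\|^2-n.
\]
So $\int\exp(\|Z\Delta\|^2/2)\rho\le C^{n^2}$, which gives the claim.
\end{proof}

\subsection{Hecke operators}
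For $\gamma\in G(\Q)$, let $\Xi_p(\gamma)\le1$ be the norm of the operator of averaging over $K_p\gamma K_p$ on $L^2(G(\Q_p)/Z_G(\Q_p)K_p)$, and put $\Xi=\prod_p\Xi_p$. Extend $f\in\mathcal H_S$ by the unit element outside $S$. The value at $\gamma$ of a convolution of two bi-invariant functions is a matrix coefficient of this operator. Hence
\begin{equation}\label{xi}
|f(\gamma)|\le\Xi(\gamma)\|f\|_2,\qquad|(f*f^*)(\gamma)|\le\Xi(\gamma)\|f\|_2^2 .
\end{equation}

\begin{lem}\label{Xi}
If $\gamma\in Sp_{2n}(\Q)$ and $\rk(\gamma-1)=r<n$, then $\Xi(\gamma)\le C^{rn}H_{\rm fin}(\gamma)^{-(n-r-1)}$.
\end{lem}
\begin{proof}
Let $a=(a_1\ge\dots\ge a_n)$ be the Cartan invariant of $\gamma$ at $p$. At most $r$ of the $a_i$ are nonzero, so
\[
e:=\sum_i(n+1-i)a_i\ge(n+1-r)\sum_i a_i.
\]
Let $V_a$ be the representation of $SO_{2n+1}$ of highest weight $a$. By the Kato--Lusztig formula \cite{Gs}, the function with Satake transform $p^e\tr V_a$ is nonnegative and equals $1$ on $K_p\gamma K_p$. Its operator norm is $p^e\dim V_a$, and the double coset contains at least $p^{2e}$ cosets. So $\Xi_p\le p^{-e}\dim V_a$. Finally
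\[
\dim V_a\le\prod_i\dim{\rm Sym}^{a_i}\C^{2n+1}\le p^{2\sum a_i}(1-p^{-2})^{-r(2n+1)}.
\]
Multiply over $p$.
\end{proof}

\section{Spectral decomposition}
Let $L^2=L^2(G(\Q)\bs G(\A)/K(N),\chi)$, with the right action $\sR$ of $G_1$. It embeds in finitely many copies of $L^2(\Gamma(N)\bs G_1)$. Write $\mathfrak g=\mathfrak k+\p^++\p^-$ for the complexified Lie algebra, where $\p^\pm$ has weights $\pm(e_i+e_j)$. Put $\square=\sum_j\sR(Y_j)^*\sR(Y_j)$ for an orthonormal basis $Y_j$ of $\p^-$.

Consider an irreducible unitary representation with infinitesimal character $\lambda$. When the inner product on $\p^-$ is a suitable fixed multiple of the trace form, $\square$ acts on a $K$-type of highest weight $\mu$ in this representation by
\begin{equation}\label{box}
\sum_i(\mu_i-i)^2-\sum_i\lambda_i^2\ \ge0 .
\end{equation}

Let $P$ be the projection onto the kernel of $\square$ in the $\tau$-isotypic part $L^2(\tau)$. This kernel consists of the lowest $K$-types of the copies of $\pi_{\uk}$ in $L^2$. These copies are cuspidal \cite{Wl}, so the kernel is the tensor product of $V$ with the span of $HE$.

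The result referred to in Remark \ref{arthur} is the following \cite{Ar,Sh2}. Let $\lambda$ be the infinitesimal character of a discrete automorphic representation of $Sp_{2n}(\A)$. Then there are unitary cuspidal representations $\Pi_i$ of general linear groups and integers $b_i\ge1$ with this property: the multiset $\{0,\pm\lambda_j\}$ is the union of the strings $\{z+\frac{b_i-1}2,z+\frac{b_i-3}2,\dots,z-\frac{b_i-1}2\}$, where $z$ runs over the entries of the infinitesimal characters of the $\Pi_{i,\infty}$.

\begin{prop}\label{gap}
The spectrum of $\square$ on $L^2(\tau)$ is contained in $\{0\}\cup[3/4,\infty)$.
\end{prop}
\begin{proof}
Let $\pi\supset V$ be irreducible and unitary, and suppose that $\square$ acts on $V$ by a number in $(0,3/4)$. Then $\p^-V\neq0$, and its $K$-types have the form $\uk-e_i-e_j$. Passing from $\uk$ to such a type lowers \eqref{box} by $2(l_i+l_j-1)$ if $i\ne j$, and by $4(l_i-1)$ if $i=j$. So $l_n=1$, and $\p^-V$ has the single type $\uk-2e_n$. This settles the case $k_n>n+1$.

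Let $l_n=1$. We claim that ${\rm Sym}^m(\p^-)V$ has the single type $\uk-2me_n$. The space ${\rm Sym}^2\p^-$ is the sum of its Cartan component and, if $n>1$, a component $W$ of highest weight $-2e_{n-1}-2e_n$. A type $\mu$ of $WV$ has the form $\uk-2e_n-e_i-e_j$ and satisfies $\mu_n\ge k_n-2$. So $i,j<n$, and then \eqref{box} is negative. Hence $WV=0$.

The map $V\otimes(\p^-)^{\otimes m}\to\pi$ is symmetric in the last $m$ factors. It therefore factors through the Cartan projection in every pair of factors. The Casimir operator of $K$ is a sum of terms involving at most two factors, so on the image it takes its value at the full Cartan product. It is smaller on every other constituent, and the claim follows. In particular $\pi={\rm Sym}(\p^+){\rm Sym}(\p^-)V$ has no type $\mu$ with $\mu_i<k_i$ for some $i<n$.

Let $\mathcal M$ be the quotient of $U(\mathfrak g)\otimes_{U(\mathfrak k)}V$ by the submodule generated by all such types. It maps onto $\pi$. For each $j\ge1$ it also has a nonzero map to the generalized Verma module with lowest $K$-type $\uk-2je_n$, since that module contains $\tau$ and none of the excluded types. The infinitesimal character of that module is $(l_1,\dots,l_{n-1},1-2j)$.

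The weight $\pm2be_n$ has multiplicity one in ${\rm Sym}^b\p^\pm$. So in $\mathcal M$ the space ${\rm Sym}^a(\p^+){\rm Sym}^b(\p^-)V$ contains $\tau$ at most once, and only if $a=b$. Hence the part of $\mathcal M$ of filtration degree at most $2m$ contains $\tau$ at most $m+1$ times. The powers $1,\Omega,\dots,\Omega^m$ of the Casimir element are independent on $V\subset\mathcal M$, as the Verma modules show. Every central element therefore acts on $\mathcal M$ as a polynomial in $\Omega$, and the Verma modules determine this polynomial. It follows that $\lambda=(l_1,\dots,l_{n-1},x)$ for some $x$. By \eqref{box} we may take $1/2<x<1$.

Real infinitesimal characters form a null set in the continuous spectrum, so we may assume that $\pi$ occurs discretely. No other entry of $\{0,\pm\lambda_j\}$ is congruent to $x$ modulo $\Z$. So $x$ belongs to some $\Pi_i$ with $b_i=1$. The generic unitary representation $\Pi_{i,\infty}$ is induced from unitary discrete series of $GL_1$ and $GL_2$, twisted by $|\det|^s$ with $|s|<1/2$. A $GL_2$ factor gives two entries differing by an integer. So $x$ comes from a $GL_1$ factor and $|x|<1/2$, a contradiction.
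\end{proof}

To $x\in Sp_{2n}(\Z)\bs G_1$ we attach the symplectic lattice $\Lambda=x^{-1}\Z^d$. We write $\E$ and $\PP$ for expectation and probability with respect to Haar measure. For $T\ge2$, let $\Theta_T$ be the indicator function of the compact set where $\Lambda$ has no nonzero vector shorter than $1/T$. We regard it also as a multiplication operator on $L^2$.

\begin{lem}\label{escape}
If $\varphi=P\varphi$, then $\|(1-\Theta_T)\varphi\|^2\ll nk_1^2N^2T^{-4}\|\varphi\|^2$.
\end{lem}
\begin{proof}
We work on $\Gamma(N)\bs G_1$. Where $\Theta_T=0$, let $u$ be a shortest vector of $\Lambda$; almost everywhere it is unique up to sign. Move $\Lambda$ by the transvections $w\mapsto w+s\,\omega(u,w)u$. They fix the vectors with $\omega(u,w)=0$. All other lattice vectors have length at least $1/|u|>1$ throughout. So $u$ stays shortest, and we obtain a measure preserving flow of period $N$ on $\{\Theta_T=0\}$.

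At every cusp the Fourier coefficients of $\varphi$ are supported on positive definite matrices, so $\varphi$ has mean zero on each orbit. By Wirtinger's inequality,
\[
\|(1-\Theta_T)\varphi\|^2\ll N^2T^{-4}\sum_a\|\sR(X_a)\varphi\|^2,
\]
where $X_a$ is an orthonormal basis of $\fsp_{2n}(\R)$. The sum is computed by the Casimir eigenvalues of $G_1$ and $K$, and it is $O(nk_1^2\|\varphi\|^2)$.
\end{proof}

\section{The trace formula and some calculations}
Fix $X\ge e^{4n}$. For $g\in G_1$ put
\[
\beta(g)=\int_{h(y),\,h(g^{-1}y)\le eX}\sqrt{\rho(y)\rho(g^{-1}y)}\,dy\ \le1 .
\]
This function is $K$-bi-invariant and vanishes unless $H_\infty(g)\le X^4$.

\subsection{Estimates for $\beta$}
\begin{lem}\label{beta}
Suppose that at most $r$ of the $t_j$ attached to $g$ are nonzero, where $r\le n$. Then
\[
\beta(g)\le C^{rn}X^{2r}H_\infty(g)^{-n}.
\]
If $0<\theta\le1$ and $m=\#\{j:\sinh t_j>\theta\}$, the right side may be multiplied by $\bigl((2n)^C\theta^{-1}\bar k^{-1/2}\bigr)^{mn}$.
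\end{lem}
\begin{proof}
For a positive Hermitian matrix $\Sigma$ and a subspace $U\subset\C^n$, let $\det_U\Sigma$ be the determinant of the compression of $\Sigma$ to $U$. Then
\begin{equation}\label{grass}
\int_K{\det}_{\kappa U}(\Sigma)^{-n}d\kappa=(\det\Sigma)^{-\dim U}.
\end{equation}
Indeed, $(\det\Sigma)^{\dim U}\det_U(\Sigma)^{-n}$ is the Jacobian of $\Sigma^{1/2}$ acting on the Grassmannian.

We may take $g=a_t$. Let $U$ and $U'$ be spanned by the first $m$ and the first $r$ basis vectors. Let $\Delta$ be a positive diagonal matrix, put $y'=g^{-1}y$, and set
\[
\Sigma(y)=(A(y)A(y)^*)^{-1},\qquad\Sigma'(y')=A(y')^{-\top}\Delta^2\overline{A(y')}^{\,-1}.
\]
The image of $B(g)$ lies in $U'$. The singular values of $A(y)^{-1}$ on $U'$ are at most $1$, and their product is $\det_{U'}(\Sigma)^{1/2}$. So \eqref{diff} gives
\[
\bigl\|{\textstyle\bigwedge^m}\bigl((Z(y)-Z(y'))\Delta\bigr)\bigr\|\ge{\det}_{U'}(\Sigma)^{1/2}\,{\det}_U(\Sigma')^{1/2}\prod_{j\le m}\sinh t_j .
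\]
The left side is at most $(1+\|Z(y)\Delta\|)^m(1+\|Z(y')\Delta\|)^m$.

Insert the $n$th power of the ratio of this upper bound to the lower bound into the integral defining $\beta$. Then separate $y$ from $y'$ by the Cauchy--Schwarz inequality. The functions $\rho,h,Z$ are left $K$-invariant, so \eqref{grass} applies to each of the two integrals. Since $\det\Sigma=h(y)^{-2}$ and $\det\Sigma'=h(y')^{-2}(\det\Delta)^2$, we obtain
\[
\beta(g)\le(eX)^{2r}(\det\Delta)^{-m}\Bigl(\prod_{j\le m}\sinh t_j\Bigr)^{-n}\int(1+\|Z\Delta\|)^{2mn}\rho .
\]
Also $\prod_{j\le m}\sinh t_j\ge3^{-r}\theta^mH_\infty(g)$. For the first assertion take $\theta=1$ and $\Delta=1$. For the second take $\Delta$ as in Lemma \ref{moments}(2), and note that $\det\Delta\ge(\bar k/(n+1))^{n/2}$.
\end{proof}

\subsection{Geometric side}
Let $\cG$ be the group of $\gamma\in G(\Q)/\Q^\times$ with $\nu(\gamma)>0$ and $\gamma\in Z_G(\Q_p)K(N)_p$ for all $p\mid N$. We represent $\gamma$ by a matrix whose similitude $\nu$ is a squarefree integer. Then $\nu$ is prime to $N$, and $\gamma$ is congruent to a scalar modulo $N$.

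Given $x$, we let $\gamma$ act on $\Lambda\otimes\Q$ as $x^{-1}\gamma x$, and we write
\[
g=\nu^{-1/2}x^{-1}\gamma x\in G_1,\qquad H(\gamma)=H_{\rm fin}(\gamma)H_\infty(g).
\]
Define
\begin{equation}\label{I}
I=\E\Bigl[\Theta_T\sum_{1\ne\gamma\in\cG,\ H(\gamma)\le X^6}\Xi(\gamma)\beta(g)\Bigr],\qquad T=(Xk_1N)^{C_1n},
\end{equation}
where $C_1$ is a large absolute constant. Thus $\log T\ll n\log(X\q)$.

\begin{prop}\label{trace}
If $f\in\mathcal H_S$ has height at most $X$, then
\[
|\widehat\mu(\widehat f)-f(1)|\ll n^C\bigl(X^{-l_n/2}+\q^{-1}+I\bigr)\|f\|_2 .
\]
\end{prop}
\begin{proof}
Put $t=X^{-l_n/2}$. Fix a smooth function $\eta_0:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\eta_X=\eta_0(\log h-\log X)$ and $\psi=d_{\uk}\,\eta_X\overline{\tr\Phi}$.

The operator $\sR(\psi)$ is self-adjoint, has image in $L^2(\tau)$, and commutes with $\square$, with $P$ and with the Hecke operators $\sT_f$. On the image of $P$ it is the scalar $a=\int\eta_X\rho\in[1-t,1]$.

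We have $\sR(\psi)^2=\sR(\cK_0)$ with $\cK_0=\psi*\psi$. Likewise $\sR(\psi)\square\sR(\psi)=\sR(\cK_1)$ with $\cK_1=\sum_j\psi_j^**\psi_j$, where $\psi_j$ is the left derivative of $\psi$ along $Y_j$. Since $\p^-V=0$, the derivative falls only on $\eta_X$. The gradient of $\eta_X$ is $O(\sqrt n)$ and is supported on $X\le h\le eX$. Schur orthogonality on $K$ gives
\[
\int_K\overline{\tr\Phi(y\kappa)}\tr\Phi(y'\kappa)\,d\kappa=\int_K\langle\Phi(y'\kappa)v,\Phi(y\kappa)v\rangle\,d\kappa .
\]
Apply this to $\cK_0$, and to $\cK_1$ after substituting $y\mapsto y^{-1}$; the sum over $j$ of the products of derivatives of $\eta_X$ is invariant under $K$. With $d'=d_{\uk}\dim\tau$ we get
\begin{equation}\label{kern}
\cK_0(1)=d'(1+O(t)),\qquad\cK_1(1)\ll n^Cd't,\qquad|\cK_i(g)|\ll n^Cd'\beta(g).
\end{equation}
By Proposition \ref{gap},
\begin{equation}\label{op}
\sR(\cK_0)=a^2P+\mathcal E,\qquad0\le\mathcal E\le\tfrac43\sR(\cK_1).
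\end{equation}

For an operator $\mathcal T$ put $\Tr\mathcal T=\tr(\Theta_T\mathcal T\Theta_T)/(D\dim\tau)$. The operator $\Theta_T\sT_f\sR(\cK_i)\Theta_T$ is a sum of products of two Hilbert--Schmidt operators with continuous kernels on a compact set. So its trace is the integral of its kernel on the diagonal.

That kernel is a sum over $\gamma\in\cG$, and its integral is taken over $Sp_{2n}(\Z)\bs G_1$ and over the group $G(\widehat\Z)/Z_G(\widehat\Z)K(N)$ of order $|Sp_{2n}(\Z/N\Z)|$. Counting the two signs of $\gamma$, the identity contributes $f(1)\cK_i(1)\,\E[\Theta_T]/d'$ to $\Tr(\sT_f\sR(\cK_i))$. By Lemma \ref{rogers} below with $m=1$, we have $\E[\Theta_T]=1+O(T^{-2})$. The other terms are bounded by \eqref{xi} and \eqref{kern}; note that $f*f^*$ has height at most $X^2$. Writing $\Upsilon=n^C(t+\q^{-1}+I)$, we obtain
\[
\Tr(\sT_f\sR(\cK_0))=f(1)+O(\Upsilon\|f\|_2),\qquad\Tr(\sT_f\sR(\cK_1)\sT_f^*)\ll\Upsilon\|f\|_2^2 .
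\]
By the Cauchy--Schwarz inequality and \eqref{op},
\[
|\Tr(\sT_f\mathcal E)|^2\le\Tr(\sT_f\mathcal E\sT_f^*)\Tr\mathcal E\ll\Upsilon^2\|f\|_2^2.
\]
Hence $\Tr(\sT_fP)=f(1)+O(\Upsilon\|f\|_2)$.

It remains to remove $\Theta_T$. The case of the unit element and Lemma \ref{escape} give $|HE|/D\ll1+\Upsilon$. The support of $f$ contains at most $X^{Cn}$ cosets (see the proof of Lemma \ref{classes}), so $|\widehat f|\le X^{Cn}\|f\|_2$. Applying Lemma \ref{escape} to an eigenbasis shows that $\widehat\mu(\widehat f)-\Tr(\sT_fP)\ll\q^{-1}(1+\Upsilon)\|f\|_2$, if $C_1$ is large enough.
\end{proof}

\section{Random symplectic lattices}
The covolume of a discrete subgroup is computed in its span, and $\cov(0)=1$. We use Minkowski's theorem $\prod_j\lambda_j(L)\le r^{r/2}\cov L$ for the successive minima of a lattice $L$ of rank $r$. We also use the inequality
\[
\cov(L+L')\cov(L\cap L')\le\cov L\cov L'
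\]
for subgroups of a lattice.

\subsection{A mean value inequality}
Let $v_1,\dots,v_{j-1}\in\R^d$ be independent, with span $W$, and let $b\in\Z^{j-1}$. Give the affine space $\{w:\omega(v_i,w)=b_i\text{ for all }i<j\}$ the quotient of Lebesgue measure by $db$. Let $d'v_j$ be the sum of these measures over all $b$. It is a Haar measure on the closed group $\{w:\omega(v_i,w)\in\Z\text{ for all }i<j\}$. We write $a_j$ for the distance from $v_j$ to $W$.

\begin{lem}\label{rogers}
For $m\le n$ and measurable $\varphi\ge0$,
\[
\E\sum_{\substack{v_1,\dots,v_m\in\Lambda\\ \rm independent}}\varphi(v_1,\dots,v_m)\le3\int\!\cdots\!\int\varphi\ d'v_m\cdots d'v_1 .
\]
\end{lem}
\begin{proof}
Fix the integral alternating matrix $(\omega(v_i,v_j))$. By Witt's theorem, the independent tuples with this matrix form one orbit of $Sp_{2n}$ over every field. The stabilizer is an extension of a symplectic group by a unipotent group, so it has Tamagawa number one. By Weil's integration formula \cite{We}, the expected sum over these tuples is the real integral for the Leray measure, times the product over $p$ of the volumes of the sets of $p$-integral tuples.

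The primitive tuples have volume at most $1$, because $v_j$ satisfies $j-1$ independent linear equations modulo $p$. Every integral tuple is a primitive one times a matrix $u\in GL_m(\Z_p)\bs M_m(\Z_p)$, and $u$ scales the measure by $|\det u|_p^{d-m+1}$. Summing over $u$ and multiplying over $p$ gives at most
\[
\prod_{i=0}^{m-1}\zeta(d-m+1-i)\le\prod_{j\ge2}\zeta(j)<3.
\]
Finally sum over the alternating matrices.
\end{proof}

\begin{lem}\label{flags}
Let $r\le n$ and $\alpha_1,\dots,\alpha_r>0$. Consider the flags $L_1\subset\dots\subset L_r$ of primitive subgroups of $\Lambda$ with $\rk L_j=j$ and $\cov L_j/\cov L_{j-1}\in[\alpha_j,2\alpha_j)$. Their expected number is at most
\[
C^{rn}n^{Cr^2-rn}\prod_j\alpha_j^{2n}\prod_{i<j}\frac{\alpha_i}{\alpha_j}\max\Bigl(1,\frac1{\alpha_i\alpha_j}\Bigr).
\]
\end{lem}
\begin{proof}
Choose an adapted basis in which the projection of $v_j$ to $W$ lies in a fixed fundamental domain for $L_{j-1}$. We bound the $d'v_j$-measure of the resulting region, which embeds in $\R^d/L_{j-1}$.

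The support of $d'v_j$ has a fundamental domain in $\R^d$ which is a box with sides $1/a_i$, $i<j$. So the measure of the region is at most the volume of its sum with this box. This is at most $\cov L_{j-1}$ times the volume of the sum of a ball of radius $2\alpha_j$ in $\R^{d-j+1}$ and segments of lengths at most $1/\alpha_i$.

If a symmetric convex body in dimension at most $d$ contains a ball of radius $\alpha_j$, then adding a segment of length $\ell$ multiplies its volume by at most $1+d\ell/\alpha_j$. The unit ball of $\R^{d-j+1}$ has volume at most $C^nn^{r-n}$. So the measure of the region is at most
\[
C^nn^{r-n}\alpha_j^{d-j+1}\prod_{i<j}\alpha_i\Bigl(1+\frac d{\alpha_i\alpha_j}\Bigr).
\]
Now apply Lemma \ref{rogers}.
\end{proof}

\begin{lem}\label{coinc}
Let $m\le d/10$ and $t\ge d^{-1/2}$. For $e$ of the pairs $i<j$, prescribe $\omega(v_i,v_j)$ as a function of $v_1,\dots,v_{j-1}$. The expected number of independent $m$-tuples in $\Lambda$ which satisfy these conditions and $|v_j|^2\le td$ for all $j$ is at most $C^{md}t^{md/2}(t\sqrt d)^{-e}$.
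\end{lem}
\begin{proof}
Majorize the indicator of each ball by $e^{\pi d}e^{-\pi|v_j|^2/t}$, apply Lemma \ref{rogers}, and integrate over $v_m,v_{m-1},\dots$ in turn.

The conditions on $v_j$ involve only its component in $JW$, and they are triangular in Gram--Schmidt coordinates. So the Gaussian integral over $v_j$ is at most $t^{d/2}$ times one factor for each $i<j$. This factor is $(\sqrt t\,a_i)^{-1}$ if the pair is prescribed, and $1+(\sqrt t\,a_i)^{-1}$ otherwise.

When we reach $v_j$, the integrand thus also carries a factor at most
\[
(1+(\sqrt t\,a_j)^{-1})^m(\sqrt t\,a_j)^{-e_j},
\]
where $e_j\le m$ counts the prescribed pairs with first index $j$. Now $a_j\ge|z|$, where $z$ is the component of $v_j$ in a subspace of $(W+JW)^\perp$ of dimension $d-2m$. The variable $z$ is unconstrained and Gaussian, and $\E(\sqrt t\,|z|)^{-b}\le(C/(t\sqrt d))^b$ for $b\le2m$. Since $t\sqrt d\ge1$, the extra factor contributes at most $C^d(t\sqrt d)^{-e_j}$.
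\end{proof}

\subsection{Absence of near-symmetries}
Call $\Lambda$ \emph{semistable} if all its subgroups have covolume at least $1$.

\begin{prop}\label{rigid}
For $0<\ve_1<1$ there is $\eta_1>0$ with the following property. Let $\mathcal B_d$ be the set of semistable symplectic lattices $\Lambda$ of rank $d$ for which there are an integer $1\le\nu\le d$ and a subgroup $\mathcal L\subset\Lambda\oplus\Lambda$ such that
\begin{enumerate}
\item $\cov\mathcal L\le d^{\eta_1d}$;
\item $\omega(w,w')=\nu\,\omega(u,u')$ for all $(u,w),(u',w')\in\mathcal L$;
\item the map $(u,w)\mapsto au+bw$ has rank at least $\ve_1d$ on $\mathcal L$, for all nonzero $(a,b)\in\Q^2$.
\end{enumerate}
Then $\PP(\mathcal B_d)\le d^{-\eta_1^2d^2/2}$ for $d$ large in terms of $\ve_1$.
\end{prop}
\begin{proof}
Put $\eta_2=\ve_1/400$, $\eta_1=\ve_1\eta_2/8$ and $m_1=\lceil\eta_1d\rceil$. By Lemma \ref{coinc} with $e=0$, the probability that $\Lambda$ has $m_1$ independent vectors of length at most $d^{1/2-\eta_1}$ is at most $C^{d^2}d^{-\eta_1^2d^2}$. We discard these lattices.

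By (2), $\rk\mathcal L\le d$. Write $\lambda_j(\mathcal L)=d^{1/2+x_j}$. Semistability gives $x_j\ge-1/2$, and the previous paragraph gives $x_j\ge-\eta_1$ for $j>2m_1$. Minkowski's theorem gives $\sum x_j\le\eta_1d$. So the positive $x_j$ have sum at most $4\eta_1d$, and at most $\ve_1d/2$ of them exceed $\eta_2$. Let $\mathcal L'$ be generated by vectors realizing the other minima. It satisfies (3) with $\ve_1/2$ in place of $\ve_1$.

Put $m=\lfloor\ve_1d/20\rfloor$. We choose $(u_1,w_1),\dots,(u_m,w_m)\in\mathcal L'$, each a generator or a sum of two generators, such that all $u_i,w_i$ are independent. Suppose that $j<m$ pairs have been chosen, and consider $u\wedge w$ modulo the span of their $2j$ components. If no further choice were possible, this quadratic map would vanish on the generators and their pairwise sums, hence on all of $\mathcal L'$. If two linear maps are everywhere dependent, then one has rank at most one or the other is a multiple of it. So some $au+bw$ would have rank at most $2j+1<\ve_1d/2$ on $\mathcal L'$, which is false.

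We have found $2m$ independent vectors of length at most $2d^{1/2+\eta_2}$. By (2), the $m(m-1)/2$ numbers $\omega(w_i,w_j)$ are prescribed by the $u_i$ and $\nu$. Apply Lemma \ref{coinc} with $t=4d^{2\eta_2}$ and sum over $\nu$. The probability is at most
\[
C^{d^2}d^{2\eta_2md-m(m-1)/4}\le d^{-m^2/8}
\]
for large $d$. The proposition follows.
\end{proof}

\subsection{The canonical filtration}
We recall the Harder--Narasimhan filtration of $\Lambda$ \cite{Gr}. List the numbers $\cov^{1/\rk}$ of its graded pieces, each repeated as often as its rank, as the \emph{slopes} $\mu_1\le\dots\le\mu_d$. Let $\Lambda_1$ be a member of rank $s$. Then subgroups of $\Lambda/\Lambda_1$ of rank $j$ have covolume at least $\mu_{s+1}^j$, and torsion-free quotients of $\Lambda_1$ of rank $j$ have covolume at most $\mu_s^j$.

The filtration is stable under $\omega$-orthogonal complements, and $\mu_i\mu_{d+1-i}=1$. Let $\Lambda_0$ be the member whose slopes are those less than $1$. It is isotropic and has the least covolume among all subgroups. Moreover $\cov\Lambda_0^\perp=\cov\Lambda_0$, and $\Lambda'=\Lambda_0^\perp/\Lambda_0$ is a semistable symplectic lattice. Put
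\[
\fd(\Lambda)=\prod_{i\le j}\max(1,\mu_i\mu_j)=\prod_{j\le n}\mu_j^{-2(n+1-j)},
\]
and let $\fsp(\Lambda)$ consist of the $Y\in\fsp_{2n}(\R)$ with $Y\Lambda\subset\Lambda$.

\begin{lem}\label{lie}
$\#\{Y\in\fsp(\Lambda):\|Y\|\le\sigma\}\le\prod_{i\le j}(1+4\sigma\mu_i\mu_j)$.
\end{lem}
\begin{proof}
We count the integral symmetric forms $\omega(u,Yw)$. Determine their restrictions to pairs of members of the filtration in increasing order. Two forms which agree at all earlier stages differ by an integral form of norm at most $2\sigma$ on a pair of graded pieces. Let these pieces have slopes $\mu$ and $\mu'$. A nonzero integral form on them has norm at least $1/(\mu\mu')$: it maps one piece to the dual of the other, and we compare the covolumes of coimage and image. By volume packing there are at most $(1+4\sigma\mu\mu')^e$ choices at this stage, where $e$ is the dimension of the space of such forms.
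\end{proof}

\begin{lem}\label{strata}
Let $0\le s\le n$, and let $\mathcal B$ be a set of isometry classes of symplectic lattices of rank $2(n-s)$. Then
\[
\E\bigl[\Theta_T\,\fd(\Lambda)\,1(\rk\Lambda_0=s,\ \Lambda'\in\mathcal B)\bigr]\le C^{n^2}n^{-sn/8}(\log T)^n\,\PP(\mathcal B).
\]
\end{lem}
\begin{proof}
There are at most $2^n$ types of filtration. Fix one, corresponding to a standard parabolic subgroup $\mathbf P$ with Levi factor $GL_{r_1}\times\dots\times GL_{r_m}\times Sp_{2(n-s)}$. We unfold the integral to $\mathbf P(\Z)\bs G_1$ and use the Haar measures given by Chevalley bases. For these measures the quotients of $SL_r(\R)$ and $Sp_{2r}(\R)$ by their integral points have volumes $\zeta(2)\cdots\zeta(r)$ and $\zeta(2)\zeta(4)\cdots\zeta(2r)$, which lie in $[1,3]$. The unipotent quotients have volume $1$.

By the Gindikin--Karpelevich formula (compare \cite{La}), the integral of a right $K$-invariant function over $G_1$ equals its integral over $\mathbf P(\R)$, for left Haar measure, times at most
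\[
C^n\prod_\alpha\frac{\sqrt\pi\,\Gamma(h_\alpha/2)}{\Gamma((h_\alpha+1)/2)}\le C^{n^2}\prod_\alpha h_\alpha^{-1/2}.
\]
Here $\alpha$ runs over the roots in the unipotent radical, and $h_\alpha$ is the height of the coroot. The roots $e_i+e_j$ with $i\le\min(s,\lceil n/2\rceil)$ and $j\ge i$ are among them. There are at least $sn/4$ of these, and each has $h_\alpha\ge n/2$. So the constant is at most $C^{n^2}n^{-sn/8}$.

The density of left Haar measure on $\mathbf P(\R)$ is $\fd(\Lambda)^{-1}$, which cancels $\fd(\Lambda)$. If $\Theta_T=1$, then by Minkowski's theorem the slopes of the $GL$ blocks lie in $[1/(T\sqrt d),1]$. So the integral over the determinants of these blocks is at most $\prod_ir_i\log(T\sqrt d)\le C^{n^2}(\log T)^n$. The symplectic factor contributes at most $3\PP(\mathcal B)$.
\end{proof}

\section{An estimation of the geometric side}
For $\gamma\in\cG$ put $r(\gamma)=\min_{a\in\Q}\rk(\gamma-a)$. It vanishes only for $\gamma=1$. If $r(\gamma)<n$, the corresponding eigenspace is not isotropic, so $\nu=1$. In that case we choose the sign of $\gamma$ so that $\rk(\gamma-1)=r(\gamma)$. Then $\gamma\equiv1\bmod N$, and at most $r(\gamma)$ of the $t_j$ attached to $g$ are nonzero. For every $\gamma$, the elementary divisors show that
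\begin{equation}\label{index}
[\Lambda:\Lambda\cap\gamma^{-1}\Lambda]\le H_{\rm fin}(\gamma),\qquad[\Lambda:\Lambda\cap\gamma\Lambda]\le H_{\rm fin}(\gamma)^2,\qquad\nu^n\le H_{\rm fin}(\gamma)^2 .
\end{equation}

\begin{lem}\label{classes}
Fix $\Lambda$ and $Q\ge1$. The $\gamma\in\cG$ with $H(\gamma)\le Q$ fall into at most $C^{n^2}Q^{Cn}$ classes with the following property. If $\gamma_1$ is fixed and $\gamma_2$ runs over its class, then $Y=\gamma_1^{-1}\gamma_2-\gamma_2^{-1}\gamma_1$ lies in $N\fsp(\Lambda)$, has norm at most $1$, and determines $\gamma_2$. Consequently
\begin{equation}\label{total}
\E\bigl[\Theta_T\#\{\gamma:H(\gamma)\le Q\}\bigr]\le C^{n^2}Q^{Cn}(\log T)^n .
\end{equation}
\end{lem}
\begin{proof}
A lattice of rank $d$ has at most $m^d$ sublattices, and as many overlattices, of index $m$. By \eqref{index}, the lattice $\gamma\Lambda$ therefore takes at most $Q^{Cn}$ values. Sort the $\gamma$ by this lattice and by the subsets of Lemma \ref{cover}. Then $u=\gamma_1^{-1}\gamma_2$ is an automorphism of $\Lambda$, scalar modulo $N$, with $\|u-1\|\le1/4$. Hence $Y\equiv0\bmod N$ and $u=Y/2+(1+Y^2/4)^{1/2}$. By Lemma \ref{lie}, each class has at most $C^{n^2}\fd(\Lambda)$ elements. Now apply Lemma \ref{strata}.
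\end{proof}

\subsection{Elements of small rank}
Let $1\le r=r(\gamma)\le n/2$. Let $W$ be the image of $\gamma-1$, and put $L_\gamma=\Lambda\cap W$. The kernel of $\gamma-1$ is $W^\perp$, and $\omega$ identifies $\Lambda/(\Lambda\cap W^\perp)$ isometrically with the dual lattice $L_\gamma^\vee$. So $\gamma-1$ induces an isomorphism $L_\gamma^\vee\otimes\Q\to L_\gamma\otimes\Q$.

Its determinant in integral bases has $p$-adic absolute value at most $H_p(\gamma)|N|_p^r$. If $s_1,\dots,s_r$ are its singular values, the product formula gives
\begin{equation}\label{covol}
N^r(\cov L_\gamma)^2\le H_{\rm fin}(\gamma)\,s_1\cdots s_r\le2^rH(\gamma).
\end{equation}

\begin{prop}\label{low}
Let $1\le r\le n/2$, $Q\ge1$ and $\varrho>0$. Summing over the $\gamma$ with $r(\gamma)=r$, $H(\gamma)\le Q$ and $(\cov L_\gamma)^2\le\varrho^rH(\gamma)$, we have
\[
\E\Bigl[\Theta_T\sum_\gamma H(\gamma)^{-(n-r)}\Bigr]\le\bigl(C^nn^{Cr-n}\varrho^{n-r}Q^C\log T\bigr)^r .
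\]
\end{prop}
\begin{proof}
Let $L=L_\gamma$ have successive minima $\lambda_j$, and let $L_1\subset\dots\subset L_r=L$ be the flag of primitive subgroups defined by vectors realizing them. Put $a_j=\cov L_j/\cov L_{j-1}$. Then $a_j\le\lambda_j$ and $\prod_j\lambda_j/a_j\le r^{r/2}$. Write $j'=r+1-j$.

\emph{The shape of $L$.} Let $\mathcal L\subset L^\vee\oplus L$ be the set of lattice points on the graph of $\gamma-1$. By \eqref{index}, $\cov\mathcal L\le3^rQ/\cov L$. Both projections are injective on $\mathcal L$, and $\lambda_j(L^\vee)\ge1/\lambda_{j'}$. So $\lambda_j(\mathcal L)\ge\max(\lambda_j,1/\lambda_{j'})$. Minkowski's theorem for $\mathcal L$ and $L$ now gives
\begin{equation}\label{shape}
\prod_j\max(1,\lambda_j\lambda_{j'})\le(3r)^rQ .
\end{equation}
If $\Theta_T=1$, it follows that $r^{-r/2}T^{-1}\le a_j\le(3r)^rQT$. So $(a_j)$ lies in one of at most $(Cn^2Q\log T)^r$ dyadic boxes.

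Next, $\max(1,\lambda_i\lambda_j)\le\max(1,\lambda_i/\lambda_{j'})\max(1,\lambda_j\lambda_{j'})$. Multiplying over all $i,j$ and using \eqref{shape}, we get
\begin{equation}\label{shape2}
\prod_{i<j}\frac{a_i}{a_j}\prod_{i,j}\max(1,a_ia_j)\le((3r)^rQ)^r\prod_{i<j}\frac{\lambda_j}{a_j}\le(2r)^{Cr^2}Q^r .
\end{equation}

\emph{The number of $\gamma$ with given $L$.} By splitting off hyperbolic planes one at a time, we find a unimodular symplectic sublattice of rank at most $2r$ containing $L$. Each $\gamma$ is trivial on its orthogonal complement, so $\gamma\Lambda$ takes at most $Q^{Cr}$ values. Also $g$ lies in the symplectic group of $W+JW$, whose complex dimension is at most $r$.

As in Lemma \ref{classes}, we obtain at most $C^{r^2}Q^{Cr}$ classes, each of which injects into the set of symmetric tensors in $L\otimes L$ of norm at most $1$. Passing from a basis adapted to the flag to the Gram--Schmidt basis is a triangular change of coordinates. So there are at most $\prod_{i\le j}(1+2/(a_ia_j))$ such tensors.

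\emph{Summation.} Each term satisfies $H(\gamma)^{-(n-r)}\le\varrho^{r(n-r)}\prod_ja_j^{-2(n-r)}$. Moreover
\[
\prod_{i<j}\max\Bigl(1,\frac1{a_ia_j}\Bigr)\prod_{i\le j}\max\Bigl(1,\frac1{a_ia_j}\Bigr)=\prod_ja_j^{-2r}\prod_{i,j}\max(1,a_ia_j).
\]
Multiply these bounds by that of Lemma \ref{flags}. The powers of $\prod_ja_j$ cancel. By \eqref{shape2}, each box contributes at most $C^{rn}n^{Cr^2-rn}\varrho^{r(n-r)}Q^{Cr}$.
\end{proof}

\subsection{Elements of large rank}
\begin{prop}\label{high}
Let $0<\ve\le1/2$, and let $\vt>0$ be small in terms of $\ve$. There are $\delta_0,c_0,R_0>0$, depending only on $\ve$ and $\vt$, such that for $R\ge R_0$ and $Q,\log T\le R^{\delta_0n}$,
\[
\E\bigl[\Theta_T\#\{\gamma:r(\gamma)>\ve n,\ H(\gamma)\le Q\}\bigr]\le R^{-c_0n^2}
\]
in each of the following cases:
\begin{enumerate}
\item $R=n$;
\item $R=N$;
\item we count only those $\gamma$ for which $g-1$ or $g+1$ is $(1/R,8\vt n)$-small.
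\end{enumerate}
\end{prop}
\begin{proof}
The factors $C^{n^2}Q^{Cn}(\log T)^n$ in Lemmas \ref{strata} and \ref{classes} are at most $R^{C\delta_0n^2}$ for large $R$. So it is enough to gain over \eqref{total} a factor $R^{-c_1n^2}$, with $c_1>0$ independent of $\delta_0$.

(1) Put $s=\rk\Lambda_0$. If $s>\ve n/6$, Lemma \ref{strata} gives the gain $n^{-\ve n^2/48}$. Let $s\le\ve n/6$. We show that the existence of $\gamma$ forces $\Lambda'\in\mathcal B_{2(n-s)}$, with $\ve_1=\ve/4$. Lemma \ref{strata} and Proposition \ref{rigid} then give the gain.

Let $\mathcal L_1\subset\Lambda\oplus\Lambda$ be the set of lattice points on the graph of $\gamma$. By \eqref{index}, $\cov\mathcal L_1\le(2\nu)^nQ\le2^nQ^3$. Put $E=\Lambda_0\oplus\Lambda_0$ and $E^\perp=\Lambda_0^\perp\oplus\Lambda_0^\perp$. Let $\mathcal L$ be the image of $\mathcal L_1\cap E^\perp$ in $\Lambda'\oplus\Lambda'$. Then
\[
\cov\mathcal L\le\frac{\cov(\mathcal L_1\cap E^\perp)}{\cov(\mathcal L_1\cap E)}\le\frac{\cov\mathcal L_1\,(\cov\Lambda_0)^2}{\cov(\mathcal L_1+E^\perp)\cov(\mathcal L_1\cap E)} .
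\]
The first projection is injective on $\mathcal L_1\cap E$, so this group has covolume at least $\cov\Lambda_0$. On $\mathcal L_1+E^\perp$, the first projection has image of finite index in $\Lambda$, and its kernel is a subgroup of $\Lambda$. So this group too has covolume at least $\cov\Lambda_0$.

Hence $\cov\mathcal L\le2^nQ^3$. For small $\delta_0$ this gives condition (1) of Proposition \ref{rigid}, and \eqref{index} gives $\nu\le n$. Condition (2) is clear. For condition (3), restricting $a+b\gamma$ to a subspace of codimension at most $2s$ and reducing modulo $\Lambda_0$ lowers its rank by at most $3s$.

(2) and (3). Put $m_0=8\vt n$. Let $\Gamma=(\gamma-\nu\gamma^{-1})/N$ in case (2), and $\Gamma=\gamma-\nu\gamma^{-1}$ in case (3). By \eqref{index}, $\Gamma$ maps a sublattice of index at most $Q^2$ into $\Lambda$. In case (3), $g^{-1}\mp1$ is the symplectic adjoint of $g\mp1$, so $g-g^{-1}$ is $(2/R,2m_0)$-small. In both cases, therefore, any product of $j$ singular values of $\Gamma$ is at most $C^nQ^CR^{2m_0-j}$.

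We also have $\rk\Gamma\ge\ve n-m_0$. Indeed, the kernel of $\Gamma$ is the sum of the eigenspaces of $\gamma$ for $\pm\sqrt\nu$, and these have equal dimensions if $\nu\ne1$. In case (2) at most one of them is nonzero, because $\gamma$ is scalar modulo $N\ge3$. In case (3) one of them has dimension at most $m_0$.

Let $\Lambda_1$ be the member of the filtration whose slopes are those less than $R^{-1/8}$, and let $s$ be its rank. We claim that $s>\ve n/8$. Otherwise $\Gamma$ induces a map of rank $j\ge\rk\Gamma-2s\ge\ve n/2$ from a subgroup of $\Lambda_1^\perp$ of index at most $Q^2$ to $\Lambda/\Lambda_1$. Its coimage has covolume at most $Q^2R^{j/8}$, and its image has covolume at least $R^{-j/8}$. So $R^{3j/4-2m_0}\le C^nQ^C$. If $\vt\le\ve/128$, the left side is at least $R^{\ve n/4}$. This is impossible for small $\delta_0$ and large $R$, and the claim follows.

Now count the elements of one class of Lemma \ref{classes}. In case (2) they give elements $Y/N\in\fsp(\Lambda)$ of norm at most $1/R$. In case (3), after fixing the sign, the matrices $Y$ are $(C/R,4m_0)$-small. By \eqref{net} they lie in $(CR)^{C\vt n^2}$ balls of radius $C/R$. In both cases Lemma \ref{lie} bounds the size of the class by
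\[
C^{n^2}R^{C\vt n^2}\prod_{i\le j}\max(1,\mu_i\mu_j/R)\le C^{n^2}R^{C\vt n^2-s^2/8}\,\fd(\Lambda),
\]
since $\mu_i\mu_j>R^{1/4}$ for the $s(s+1)/2$ pairs formed from the $s$ largest slopes. For $\vt$ small in terms of $\ve$, this is the required gain.
\end{proof}

\section{Proof of the main theorem}
We choose absolute constants in the following order. First $\ve\le 1/4$ is chosen so that $C\ve\le1/4$ for the constant in Proposition \ref{low}. Then $\vt$ is taken small, $b$ large and $\delta$ small. Below, $c$ denotes positive constants which may depend on these choices. We may assume that $\q$ is large. Indeed, bounded $\q$ leaves finitely many families, and for each a finite-dimensional space of functions $f$.

For $r=r(\gamma)\ge1$, put $w(\gamma)=H(\gamma)^{-(n-r)}$ if $r\le\ve n$, and $w(\gamma)=1$ otherwise. By Lemmas \ref{Xi} and \ref{beta}, every term of \eqref{I} satisfies
\begin{equation}\label{major}
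\Xi(\gamma)\beta(g)\le(C^nX^C)^r\,w(\gamma),
\end{equation}
and of course also $\Xi(\gamma)\beta(g)\le1$.

\subsection{The degree and level aspects}\label{first}
Suppose that $\bar k\le(nN)^b$. Then $R=\max(n,N)$ is large and $\q\le R^{(2b+1)n}$. Take $X=R^{\delta n}$, so that $\log T\le X$.

For $r\le\ve n$ we use \eqref{major} and Proposition \ref{low} with $\varrho=2/N$, which is allowed by \eqref{covol}. For $r>\ve n$ we use case (1) or (2) of Proposition \ref{high}. This gives
\begin{equation}\label{Ia}
I\le\sum_{1\le r\le\ve n}\bigl(C^nn^{Cr-n}N^{r-n}X^C\bigr)^r+R^{-c_0n^2}.
\end{equation}
Each bracket is at most $(nN)^{-n/2}$. So $I\ll R^{-cn}$, and Proposition \ref{trace} proves Theorem \ref{main} in this case.

\subsection{The weight aspect}
Suppose that $\bar k>(nN)^b$. Then $\bar k$ is large and $\q\le\bar k^{2n}$. Put
\[
X=\bar k^{\delta n},\qquad\theta=\bar k^{-1/4},\qquad\sigma=\bar k^{-1/16}.
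\]
Again $\log T\le X$. By Proposition \ref{low} with $\varrho=2$, and by \eqref{total}, we have for every $1\le r\le2n$
\begin{equation}\label{crude}
\E\Bigl[\Theta_{2T}\sum_{r(\gamma)=r,\ H(\gamma)\le X^7}w(\gamma)\Bigr]\le(C^nX^C)^{r/\ve}.
\end{equation}

Let $\kappa\in U(n)$ be the unitary factor in the polar decomposition of $g$, and put $m(g)=\#\{j:\sinh t_j>\theta\}$. Then $g-\kappa$ is $(2\theta,2m(g))$-small. We separate the terms of rank $r$ into three types.
\begin{itemize}
\item[(I)] $m(g)\ge\vt^2r$.
\item[(II)] $m(g)<\vt^2r$, and for each sign, at least $\vt r$ eigenvalues of $\kappa$ are at distance more than $\sigma$ from $\pm1$.
\item[(III)] The remaining terms. For these, $g-1$ or $g+1$ is $(2\sigma,4\vt r)$-small.
\end{itemize}
We show that each type contributes at most $\bar k^{-c_2rn}(C^nX^C)^{r/\ve}$, or at most $\bar k^{-c_2n^2}$, with $c_2>0$ independent of $\delta$. For small $\delta$ this gives $I\ll\bar k^{-cn}$, and Proposition \ref{trace} completes the proof of Theorem \ref{main}.

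\emph{Type (I).} As $b$ is large, the second part of Lemma \ref{beta} improves \eqref{major} by the factor $\bar k^{-m(g)n/5}\le\bar k^{-\vt^2rn/5}$. Now use \eqref{crude}.

\emph{Type (II).} Let $\mathcal S_r\subset G_1$ be the set defined by condition (II). Let $W$ be uniformly distributed in the Euclidean ball of radius $\sqrt\theta=\sigma^2$ in the space of complex symmetric matrices. We view $W$ as the element $u\mapsto W\bar u$ of $\fsp_{2n}(\R)$. We claim that for every $g\in G_1$,
\begin{equation}\label{mobile}
\PP_W(e^{-W}ge^W\in\mathcal S_r)\le\sigma^{\vt rn/8}.
\end{equation}
Granting this, substitute $x\mapsto xe^W$ in the expectation and average over $W$. We have $\Theta_T(xe^W)\le\Theta_{2T}(x)$. The height changes by a factor at most $C^{\min(r,n)}$, so $w$ changes by a factor at most $C^{rn}$. Thus \eqref{major}, \eqref{crude} and \eqref{mobile} give the required bound.

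To prove \eqref{mobile}, fix one $W_0$ for which the event occurs. Let $\kappa$ be the unitary factor of $e^{-W_0}ge^{W_0}$, with eigenvalues $z_1,\dots,z_n$. For any $W$,
\[
e^{-W}ge^W=\kappa+[\kappa,W-W_0]+O(\theta)+(\text{a matrix of rank}\le2\vt^2r).
\]
Suppose that the event occurs at $W$. Taking antilinear parts shows that $[\kappa,W-W_0]$ is $(C\theta,6\vt^2r)$-small. Its norm is $O(\sqrt\theta)$. By \eqref{net} it lies in one of $(C/\sigma)^{C\vt^2rn}$ fixed balls of radius $C\theta$. In an eigenbasis of $\kappa$, its entries are $(z_i-\bar z_j)(W-W_0)_{ij}$.

Call a pair $(i,j)$ \emph{good} if $|z_iz_j-1|\ge\sigma/10$. There are at least $\vt rn/4$ good ordered pairs. This is clear if each $i$ lies in at least $n/2$ of them, since $\vt r\le n$. Otherwise more than $n/2$ eigenvalues lie within $\sigma/10$ of a point $z$ on the unit circle. If $|z^2-1|\ge3\sigma/10$, all pairs from this cluster are good. If not, $z$ is within $3\sigma/10$ of one of $\pm1$. Then each of the at least $\vt r$ eigenvalues far from that point forms a good pair with each member of the cluster.

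For a given ball, each good pair confines $W_{ij}$ to a disc of radius $C\theta/\sigma$. This restricts at least $\vt rn/4$ real coordinates of $W$. The marginal density of $j$ coordinates is at most $(Cn/\sqrt\theta)^j$. So the probability in \eqref{mobile} is at most
\[
(C/\sigma)^{C\vt^2rn}(Cn\sigma)^{\vt rn/4},
\]
which proves the claim for small $\vt$ and large $b$.

\emph{Type (III).} If $r>\ve n$, apply case (3) of Proposition \ref{high} with $R=1/(2\sigma)$. If $r\le\ve n$, then $g+1$ equals $2$ on a subspace of dimension $2n-r$, so it is $g-1$ that is small. At least $r/2$ of the singular values in \eqref{covol} are then at most $2\sigma$. Hence $(\cov L_\gamma)^2\le(C\sqrt\sigma)^rH(\gamma)$, and Proposition \ref{low} applies with $\varrho=C\sqrt\sigma$. This finishes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{sharp}}
Let $c$ be the constant of Theorem \ref{main}. If $\bar k>(nN)^{1/c}$, that theorem already gives the result. Otherwise argue as in Section \ref{first} with $b=1/c$, with $\delta$ small and $n$ large in terms of $\eta$.

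In \eqref{Ia} the term $r=1$ is at most $(nN)^{-(1-\eta/2)n}$, and the other terms together are $O((nN)^{-n})$. We have $\q^{-1}\le(nN)^{-n}$, and $X^{-l_n/2}\le(nN)^{-n}$ once $l_n\ge4/\delta$. Since $X\ge(nN)^{\delta n/2}$, Proposition \ref{trace} gives the theorem. \qed

\section{Applications}
Put $M=2n+1$ and $u_j(s)=\tr s^j$. Let $ds$ be the Haar probability measure on the compact group $SO(M)$. By Macdonald's formula (see \cite[Proposition 3.3]{ST}), the Plancherel law $\mu_p$ of the Satake parameter at $p$ is proportional to $w_{1/p}\,ds$, where
\begin{equation}\label{wt}
w_t(s)=\det(1-t\,{\rm Ad}\,s)^{-1}=\exp\sum_{j\ge1}\frac{t^j}{2j}(u_j^2-u_{2j}),\qquad\int w_t\,ds=\prod_{i=1}^n(1-t^{2i})^{-1}.
\end{equation}
A polynomial in the $u_j$ of weighted degree $e$ is the Satake transform of a Hecke function of height at most $p^e$. The numbers $u_j(s_{F,p})$ are real, because $\pi_{F,p}$ is unitary and $s$ is conjugate to $s^{-1}$. Since $\q\ge n^n$, Theorem \ref{main} implies the following. For a fixed set of primes, and a polynomial of weighted degree $O(n)$ whose size on the compact group is $n^{O(1)}$, the average over $HE$ differs from the Plancherel average by $o(1)$. In this section implied constants may depend on the fixed data.

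\subsection{The Gaussian law; proof of Theorem \ref{gauss}}
The Plancherel measure is a product over primes. By the method of moments, it suffices to compute the limit of $\int u_1^a\,d\mu_p$ for each fixed $a$. For Haar measure this is the computation of Diaconis and Shahshahani \cite{DS}.

Put $t=1/p$ and $E=\C^M$. By Kostant's theorem \cite{Ko}, the moment equals $\sum_mc_mt^m$, where $c_m\ge0$ is the dimension of the invariants in the tensor product of $E^{\otimes a}$ with the harmonic polynomials of degree $m$ on $\mathfrak{so}_M$. The same theorem gives $\sum_mc_m\le M^a$.

For $a+2m<M$, the fundamental theorems of invariant theory give a basis of the invariants in $E^{\otimes a}\otimes{\rm Sym}^m\mathfrak{so}_M$. It consists of the products of traces $\tr Y^{2i}$ with one factor $\langle v_i,Y^jv_{i'}\rangle$, $j\ge0$, for each pair $\{i,i'\}$ of a perfect matching of $\{1,\dots,a\}$. So in this range $c_m$ is the coefficient of $t^m$ in $(a-1)!!\,(1-t)^{-a/2}$ if $a$ is even, and $c_m=0$ if $a$ is odd. The remaining terms are $O(M^at^{(M-a)/2})$. The limits are the moments of the Gaussian of variance $(1-t)^{-1}=p/(p-1)$. \qed

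\subsection{Pair correlation; proof of Theorem \ref{pair}}
It suffices to prove that $\int(\mathcal P_\phi-c_\phi)^2d\mu_p\to0$. We first treat Haar measure, where the result is classical \cite{KS}. The $n$ eigenangles in $[0,\pi]$ form a determinantal process. Its kernel is the projection onto the first $n$ of the functions $\sin(a-\frac12)\theta$, $a\ge1$. In this basis, multiplication by $2\cos j\theta$ has entries $1_{|a-b|=j}-1_{a+b-1=j}$.

The trace formulas for the cumulants of a determinantal process \cite{So} now give, for distinct $j,j'\ge1$,
\[
\E u_j=O(1),\qquad{\rm Var}\,u_j=\min(j,2n),\qquad{\rm Cov}(u_j,u_{j'})=O(1).
\]
They also show that all joint cumulants of a fixed order are $O(M)$. Hence
\[
\E\mathcal P_\phi=\widehat\phi(0)+\int\widehat\phi(y)\min(|y|,1)\,dy+O(1/M)=c_\phi+O(1/M).
\]
Moreover ${\rm Cov}(u_j^2,u_{j'}^2)$ is $O(M)$ for $j\ne j'$ and $O(M^2)$ for $j=j'$, so ${\rm Var}\,\mathcal P_\phi=O(1/M)$. All moments of $u_j/\sqrt M$ with $j\neq0$ are bounded, and hence so are those of $\mathcal P_\phi$. By interpolation, $\|\mathcal P_\phi-c_\phi\|_{L^6(ds)}\ll M^{-c}$ for some $c>0$.

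To pass to $\mu_p$, put $t=1/p$, $t_0=9/10$ and $e_j=t_0^j-\frac32t^j$, so that $t_0^j/6\le e_j\le t_0^j$. By \eqref{wt},
\[
\log w_{t_0}-\tfrac32\log w_t=\sum_j\frac{e_j}{2j}(u_j^2-u_{2j}).
\]
The terms $e_j|u_{2j}|/2j$ with $j>C\log M$ have a bounded sum, since $|u_{2j}|\le M$. For the others we use
\[
\frac{e_j|u_{2j}|}{2j}\le\frac{e_{2j}u_{2j}^2}{4j}+\frac{e_j^2}{4je_{2j}}\le\frac{e_{2j}u_{2j}^2}{4j}+\frac3{2j}.
\]
So $w_t^{3/2}\ll(\log M)^{3/2}w_{t_0}$, and \eqref{wt} gives $\|w_t\|_{L^{3/2}(ds)}\ll\log M$. By H\"older's inequality,
\[
\int(\mathcal P_\phi-c_\phi)^2d\mu_p\ll M^{-2c}\log M,
\]
which tends to zero. \qed

\end{document}
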